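\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ucP}{\overline{\cP}^+}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}{\mathrm{Pr}}

\newtheorem{axiom}{Axiom}
\newtheorem*{axiomprime}{Axiom $\mathbf{9'}$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Minimax Weighted Expected Regret:\\
A Short Proof of the Representation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Halpern and Leung characterized \emph{minimax weighted expected regret}
(MWER) by ten axioms on menu-dependent preferences. We give a short proof
of their theorem, including uniqueness. The proof studies one set: the
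regret vectors that the agent considers no worse than a sure regret of~1.
The agent's beliefs form the antiblocker of this set, and both their
existence and their uniqueness follow from the fact that taking the
antiblocker twice gives back the set. We also show that, if some menus have
no best act in some state, the original statement needs a correction to one
axiom. The corrected axiom is necessary and sufficient for the
representation to extend to such menus.
\end{abstract}

\section{Introduction}

An agent often has to act without knowing which of several probabilistic
models is right, and she need not trust them all equally. Here is a small
example. A gardener must decide whether to cover her seedlings for the
night. One forecaster is sure that there will be frost, and another is sure
that the night will be mild. She takes the second only half as seriously as
the first, so she gives them weights $1$ and $1/2$. Table~\ref{tab:garden}
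lists her payoffs. It also lists her \emph{regrets}, the amounts by which
each act falls short of the best available act in each state.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|} \hline
 & \multicolumn{2}{c|}{frost} & \multicolumn{2}{c|}{mild} \\ \hline
 & Payoff & Regret & Payoff & Regret \\ \hline
\emph{cover} & 2 & 0 & 2 & 3 \\ \hline
\emph{leave} & 0 & 2 & 5 & 0 \\ \hline
\end{tabular}
\caption{The gardener's problem.}
\label{tab:garden}
\end{table}

The \emph{minimax weighted expected regret} (MWER) rule multiplies the
expected regret under each model by the weight of that model, and picks an
act for which the largest product is smallest. The gardener therefore gives
a regret vector $(x_1,x_2)$ the score $\max(x_1,x_2/2)$, and covers the
seedlings.

MWER is due to Halpern and Leung \cite{HL12,HL13}. Their main theorem says
that a family of preference orders, one for each menu of acts, comes from
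MWER exactly when it satisfies ten axioms, and that the utility and the
weights are then essentially unique.\footnote{There is also a later journal
version \cite{HL15}. Everything we say about the statement and its proof
refers to the February 2013 version \cite{HL13}.} Their proof first reduces
the problem to one fixed menu, treating four cases according to the range of
the utility function. It then constructs a functional on nonpositive utility
vectors, extends it to all vectors, and shows, again by cases, that the
extension is homogeneous, monotonic, continuous, and superadditive. Three
separation arguments finish the job: one produces a measure of weight~1, one
shows that the weights reproduce the functional, and one gives uniqueness.

We replace most of this by asking the agent a single question: which regret
vectors does she consider at least as good as a sure regret of~1? Call the
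answer her \emph{tolerated set} $K$. For the gardener, $K$ is the rectangle
$[0,1]\times[0,2]$. The weight of a probability measure $\pr$ turns out to
be the reciprocal of the largest expected regret that is tolerated:
\begin{equation}\label{eq:weight}
\alpha_{\pr}=\frac{1}{\sup_{x\in K}\sum_s \pr(s)x(s)}.
\end{equation}
In the example, this returns $1$ and $1/2$ for the two forecasts.

Three short arguments justify (\ref{eq:weight}). First, mixing each of two
menus with the statewise best outcomes of the \emph{other} shows that
preferences depend only on regret vectors, up to a common scale, whatever
the range of the utility function. Second, an intermediate-value argument
shows that $K$ is convex and closed. Third, a duality for such sets gives
the representation, the measure of weight~1, and uniqueness together. No
functional has to be extended or shown to be continuous or superadditive.
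The only results that we import are the von Neumann--Morgenstern theorem and
the separation of a point from a closed convex set in $\R^n$, both of which
the original proof also uses.

One point in the statement needs care. Halpern and Leung allow arbitrary
bounded menus, but the proof of their Lemma~4 selects a best act of the menu
in each state. For all menus in which such acts exist, we prove the theorem
from their axioms unchanged. For the remaining menus the statement, read
literally, is false (Example~\ref{ex:counter}). It becomes true once one
axiom is phrased with upper bounds in place of maxima. Since MWER satisfies
the rephrased axiom, our proof covers every family of preferences for which
the original conclusion holds.

Several of the ideas that we use have a history. Hayashi \cite{Hayashi} and
Stoye \cite{StoyeJET,StoyeTD} axiomatized unweighted versions of minimax
regret, and the passage from menu-dependent behavior to a single order on
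regret vectors comes from their work. Lim and Park \cite{LimPark} have
recently used such an order in a dynamic setting. Stoye goes on to apply the
theorem of Gilboa and Schmeidler \cite{GS}. That theorem is not available
when there are weights, which is why Halpern and Leung rework its proof.
Chateauneuf and Faro \cite{CF} axiomatize a weighted form of maxmin expected
utility, and their maximal confidence function is the counterpart of
(\ref{eq:weight}); see also \cite{HL16}.

The duality that we need is the \emph{antiblocking} relation, introduced for
polyhedra by Fulkerson \cite{Fulkerson}; see \cite{CKLMS} for more general
convex sets. Describing an attitude to risk by a set of acceptable positions
and then dualizing is familiar from the work of Artzner, Delbaen, Eber, and
Heath \cite{ADEH}. Our mixing and intermediate-value arguments adapt
standard devices of expected utility theory \cite{Kreps}. Finally, it was
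Halpern and Leung who saw that uniqueness should be stated for sets of
sub-probability measures, and the weights (\ref{eq:weight}) coincide with
theirs. Our contribution is the shorter route to these weights, together
with the correction.

Section~\ref{sec:sets} reviews weighted sets of probabilities and proves the
duality, and Section~\ref{sec:mwer} defines MWER. Section~\ref{sec:axioms}
gives the axioms and the theorem, whose full proof is in
Appendix~\ref{sec:proof}. Section~\ref{sec:update} derives the dynamic
version, and Section~\ref{sec:conclusion} concludes.

\section{Weighted Sets and Antiblockers}\label{sec:sets}

As in \cite{HL13}, the set $S$ of states is finite. We write $\R_+^S$ for
the nonnegative vectors indexed by $S$, ordered coordinatewise, $\one$ for
the all-ones vector, and $w\cdot x$ for $\sum_s w(s)x(s)$. A vector
$w\in\R_+^S$ is a probability measure if $w\cdot\one=1$, and a
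\emph{sub-probability measure} if $w\cdot\one\le1$.

A \emph{weighted set of probabilities}
$\cP^+=\{(\pr,\alpha_{\pr}):\pr\in\cP\}$ attaches a weight
$\alpha_{\pr}\in[0,1]$ to each member of a set $\cP$ of probability
measures, with at least one weight equal to~1. It determines the set of
sub-probability measures
$$C(\cP^+)=\{\alpha\,\pr:\ \pr\in\cP,\ 0\le\alpha\le\alpha_{\pr}\}.$$

A set $A\subseteq\R_+^S$ is \emph{downward-closed} if $x\in A$ and
$0\le y\le x$ imply $y\in A$. It is \emph{regular} if, in addition, it is
convex and closed. The \emph{antiblocker} of $A$ is
$$A^\circ=\{w\in\R_+^S:\ w\cdot x\le1\mbox{ for all }x\in A\}.$$
Each of the defining inequalities cuts out a regular set containing $0$, so
$A^\circ$ is always regular and nonempty. For example, the antiblocker of
the gardener's rectangle is the triangle with vertices $(0,0)$, $(1,0)$, and
$(0,1/2)$; the last two are her forecasts, multiplied by their weights. The
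following fact is classical \cite{CKLMS,Fulkerson}, but we include its
proof.

\begin{proposition}\label{prop:anti}
If $A$ is regular and nonempty, then $A^{\circ\circ}=A$.
\end{proposition}
\begin{proof}
The inclusion $A\subseteq A^{\circ\circ}$ holds by definition. Let
$z\in\R_+^S\setminus A$. Since $A$ is nonempty, closed, and convex, the
separation theorem \cite[Section~11]{Rockafellar} gives $v\in\R^S$ with
$v\cdot z>\sup_{x\in A}v\cdot x$. As $0\in A$, we can scale $v$ so that
$v\cdot z>1\ge v\cdot x$ for all $x\in A$. Let $w(s)=\max(v(s),0)$. For
$x\in A$ we have $w\cdot x=v\cdot x'\le1$, where $x'\in A$ is obtained from
$x$ by zeroing the coordinates at which $v$ is negative. Hence
$w\in A^\circ$. But $w\cdot z\ge v\cdot z>1$, so $z\notin A^{\circ\circ}$.
\end{proof}

\section{The MWER Rule}\label{sec:mwer}

We work in the framework of Anscombe and Aumann \cite{AA}. Let $Y$ be a set
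of prizes, and let $\Delta(Y)$ be the set of \emph{lotteries}, that is,
finitely supported probabilities on $Y$. An \emph{act} is a map from $S$ to
$\Delta(Y)$. Acts are mixed state by state, and $l^*$ is the constant act
with value $l$. We fix a collection of nonempty sets of acts, called
\emph{menus}. We assume that nonempty finite sets are menus and that, if $M$
and $M'$ are menus, then so are $M\cup M'$ and
$$pM+(1-p)h=\{pf+(1-p)h:f\in M\},$$
for each act $h$ and $p\in(0,1)$. The bounded sets used in \cite{HL13} form
such a collection, as do the finite sets.

A utility function $U:Y\to\R$ extends to lotteries by
$u(l)=\sum_y l(y)U(y)$. Note that the range of $u$ is an interval. In
defining MWER, we take $U$ to be nonconstant, and the utilities in each menu
to be bounded above by the utility of some lottery.\footnote{This is the
form of boundedness in Axiom~10 of \cite{HL13}. It asks for more than finite
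suprema only if $U$ is bounded above and has no maximum.} The \emph{regret
vector} $r_M(f)\in\R_+^S$ of an act $f\in M$ is given by
$$r_M(f)(s)=\sup_{g\in M}u(g(s))-u(f(s)).$$
A weighted set $\cP^+$ gives each $x\in\R_+^S$ the score
\begin{equation}\label{eq:score}
W_{\cP^+}(x)=\sup_{\pr\in\cP}\alpha_{\pr}\,(\pr\cdot x)
=\sup_{w\in C(\cP^+)}w\cdot x .
\end{equation}
The MWER order on $M$ is defined by
$$f\succeq^{U}_{M,\cP^+}g\ \mbox{ iff }\
W_{\cP^+}(r_M(f))\le W_{\cP^+}(r_M(g)).$$
We say that $(U,\cP^+)$ \emph{represents} an order $\succeq_M$ on $M$ if
that order equals $\succeq^{U}_{M,\cP^+}$.

\section{Characterizing MWER}\label{sec:axioms}

Suppose that we are given a relation $\succeq_M$ on each menu $M$, with
strict part $\succ_M$ and symmetric part $\sim_M$. The axioms below are
those of \cite{HL13}, with the same numbers. They are to hold for all menus,
acts, and lotteries and all $p\in(0,1)$, on the understanding that acts
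compared in a menu belong to it.

\begin{axiom}[Transitivity]
If $f\succeq_M g$ and $g\succeq_M h$, then $f\succeq_M h$.
\end{axiom}
\begin{axiom}[Completeness]
At least one of $f\succeq_M g$ and $g\succeq_M f$ holds.
\end{axiom}
\begin{axiom}[Nontriviality]
Some menu $M$ contains acts with $f\succ_M g$.
\end{axiom}
\begin{axiom}[Monotonicity]
We have $f\succeq_M g$ whenever, in every state $s$,
$f(s)^*\succeq_{\{f(s)^*,g(s)^*\}}g(s)^*$.
\end{axiom}
\begin{axiom}[Mixture Continuity]
Whenever $f\succ_M g\succ_M h$, there are acts $k,k'$ in
$\{qf+(1-q)h:0<q<1\}$ with $k\succ_{M\cup\{k\}}g$ and
$g\succ_{M\cup\{k'\}}k'$.
\end{axiom}
\begin{axiom}[Ambiguity Aversion]
If $f\sim_M g$ and $k=pf+(1-p)g$, then $k\succeq_{M\cup\{k\}}g$.
\end{axiom}
\begin{axiom}[Independence]
$f\succeq_M g$ is equivalent to
$$pf+(1-p)h\succeq_{pM+(1-p)h}pg+(1-p)h.$$
\end{axiom}
\begin{axiom}[Menu independence for constant acts]
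Two constant acts are ranked in the same way in all menus that contain them.
\end{axiom}

Axiom~8 lets us write $l\succeq l'$ for $l^*\succeq_M(l')^*$. Call $h$
\emph{never strictly optimal} relative to $M$ if each state $s$ has an act
$f\in M$ with $f(s)\succeq h(s)$.

\begin{axiom}[Independence of Never Strictly Optimal Alternatives]
If $M'$ consists of acts that are never strictly optimal relative to $M$,
then $\succeq_M$ is the restriction of $\succeq_{M\cup M'}$ to $M$.
\end{axiom}
\begin{axiom}[Boundedness]
Each menu $M$ has a lottery $\bar l$ with $\bar l\succeq f(s)$ for every
$f\in M$ and $s\in S$.
\end{axiom}

Say that $M$ is \emph{attained} if each state $s$ has an act $f\in M$ with
$f(s)\succeq g(s)$ for all $g\in M$. Given the axioms, finite menus and
their convex hulls are attained. However, the axioms do not force an agent
to use the same beliefs on attained menus as on the others.

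\begin{example}\label{ex:counter}
Let $S=\{1,2\}$ and $Y=\{y_0,y_1\}$. Identify a lottery with the probability
that it gives to $y_1$, so that acts are points of $[0,1]^2$, and let every
nonempty set of acts be a menu. If both coordinates achieve a maximum on
$M$, let $\succeq_M$ rank acts by their first coordinate. Otherwise, let it
rank them by their second coordinate.

Axioms 1--4, 8, and 10 clearly hold. Each of Axioms 5, 6, 7, and 9 relates
$M$ to a menu obtained by adding acts that are never strictly optimal, or by
mixing with a fixed act. Neither operation affects whether a coordinate
achieves a maximum. So in each instance of these axioms all the menus use
the same coordinate, and the instance holds.

Now let $M=[0,1]^2$, $N=[0,1)^2$, $f=(1/2,0)$, and $g=(0,1/2)$. For every
$U$, we have $r_M(f)=r_N(f)$ and $r_M(g)=r_N(g)$. Yet $f\succ_M g$ and
$g\succ_N f$. Thus no pair $(U,\cP^+)$ represents both orders.
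\end{example}

The remedy is to compare $h$ with the upper bounds of $M$. Say that $M$
\emph{covers} $h$ if, for each state $s$, every lottery $l$ such that
$l\succeq f(s)$ for all $f\in M$ also satisfies $l\succeq h(s)$.

\begin{axiomprime}
If $M$ covers every act in $M'$, then $\succeq_M$ is the restriction of
$\succeq_{M\cup M'}$ to $M$.
\end{axiomprime}

An attained menu covers exactly the acts that are never strictly optimal
relative to it. So when $M$ is attained, Axioms 9 and $9'$ say the same
thing.

\begin{theorem}\label{thm:main}
\mbox{}
\begin{enumerate}
\item[(a)] Every MWER family $\succeq^{U}_{M,\cP^+}$ satisfies Axioms 1--10
and $9'$.
\item[(b)] If a family $\succeq_M$ satisfies Axioms 1--10, then there is a
pair $(U,\cP^+)$, with $C(\cP^+)$ regular, that represents $\succeq_M$ for
all attained menus $M$. It represents $\succeq_M$ for all menus $M$ if and
only if Axiom~$9'$ holds.
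\item[(c)] Suppose that $(U',\cQ^+)$ also represents the family in (b), at
least on finite menus. Then $U'$ is a positive affine transformation of $U$,
and $C(\cQ^+)\subseteq C(\cP^+)$, with equality if $C(\cQ^+)$ is regular.
\end{enumerate}
\end{theorem}

The main work is in part (b). We obtain $U$ from the constant acts, and show
that the orders $\succeq_M$ all come from one scale-invariant order on
$\R_+^S$ (Section~\ref{sec:reduce}). The tolerated set $K$ of this order is
regular (Section~\ref{sec:tolerated}). We then take $C(\cP^+)=K^\circ$.
Proposition~\ref{prop:anti}, applied to $K$, shows that this choice works
(Section~\ref{sec:weights}). Applied to $C(\cQ^+)$, it shows that no other
regular set does (Section~\ref{sec:unique}). Part (a) is a direct check
(Section~\ref{sec:sound}).

\section{Adding Likelihood Updating}\label{sec:update}

Halpern and Leung deduce a dynamic characterization from the static one. For
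completeness, we give their argument in the present notation.

For an event $E\subseteq S$ with indicator vector $\one_E$, let
$\ucP(E)=W_{\cP^+}(\one_E)$. If $\ucP(E)>0$, \emph{likelihood updating}
produces the set $\cP^+\mid E$ of the conditional measures $\pr\mid E$, for
$\pr\in\cP$ with $\pr(E)>0$. The weight of such a measure is the supremum of
$\alpha_{\pr}\pr(E)/\ucP(E)$ over the measures $\pr$ that give rise to it.
These weights have supremum~1. The supremum may not be achieved, but the
proof of Theorem~\ref{thm:main}(a) does not need it to be.

Now let the agent have orders $\succeq_{E,M}$, and write $\succeq_M$ for
$\succeq_{S,M}$. Let $fEh$ equal $f$ on $E$ and $h$ elsewhere, and assume
that $MEh=\{fEh:f\in M\}$ is a menu whenever $M$ is. Call $E$ \emph{null} if
$fEg\sim_M g$ whenever both acts are in $M$. The additional axiom is
\emph{menu-dependent dynamic consistency}.

\begin{description}
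\item[MDC.] If $E$ is not null, then $f\succeq_{E,M}g$ holds exactly when
there is an $h\in M$ with $fEh\succeq_{MEh}gEh$.
\end{description}

\begin{theorem}\label{thm:update}
The orders $\succeq^{U}_{M,\cP^+\mid E}$, for $\ucP(E)>0$, satisfy Axioms
1--10, $9'$, and MDC. Conversely, if a family $\succeq_{E,M}$ satisfies
these axioms, then there is a pair $(U,\cP^+)$, with $C(\cP^+)$ regular,
such that $(U,\cP^+\mid E)$ represents $\succeq_{E,M}$ for all $M$ and all
non-null $E$. The pair is unique in the sense of Theorem~\ref{thm:main}(c).
\end{theorem}
\begin{proof}
Suppose that $(U,\cP^+)$ represents the orders $\succeq_M$. If $\ucP(E)=0$,
then $W_{\cP^+}$ ignores the coordinates in $E$, so $E$ is null. If
$\ucP(E)>0$, take constant acts $f$ and $g$, with $g$ strictly better. In
the menu $\{fEg,g\}$, the regret vectors are a positive multiple of $\one_E$
and $0$, so $E$ is not null. In this case we also have, for every $M$,
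$f\in M$, and $h$,
$$W_{\cP^+}(r_{MEh}(fEh))=\ucP(E)\,W_{\cP^+\mid E}(r_M(f)),$$
because $r_{MEh}(fEh)$ equals $r_M(f)$ on $E$ and vanishes elsewhere. Hence
MDC holds if and only if $(U,\cP^+\mid E)$ represents $\succeq_{E,M}$ for
all $M$ and non-null $E$. All the claims now follow from
Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have proved the representation theorem for MWER by showing that the
regrets an agent tolerates and the sub-probability measures she entertains
are antiblockers of each other. This also explains the three conditions that
Halpern and Leung impose to get uniqueness: the nonempty sets that are
convex, closed, and downward-closed are exactly the antiblockers. Menus
without statewise best acts are handled by the same proof, once Axiom~9 is
stated in terms of upper bounds.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

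In Sections \ref{sec:reduce}--\ref{sec:unique}, the family $\succeq_M$
satisfies Axioms 1--10. To treat both claims of part (b) together, call a
menu \emph{admissible} if either it is attained or the family satisfies
Axiom~$9'$. We represent $\succeq_M$ for all admissible $M$. The ``only if''
in (b) follows from (a).

\subsection{Reducing to regret vectors}\label{sec:reduce}

Apply Axioms 1, 2, 5, 7, and 8 to finite menus of constant acts. They show
that $\succeq$ is complete and transitive on $\Delta(Y)$; that $l\succeq l'$
iff $pl+(1-p)l''\succeq pl'+(1-p)l''$; and that, if $l\succ l'\succ l''$,
then some proper mixture of $l$ and $l''$ is strictly better than $l'$ and
some is strictly worse. The von Neumann--Morgenstern theorem
\cite[Chapter~5]{Kreps} states that for such a relation there is a function
$U$, unique up to positive affine transformations, with $l\succeq l'$ iff
$u(l)\ge u(l')$. By Axioms 3 and 4, $U$ is not constant, so we can assume
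that $U(y_0)=0$ and $U(y_1)=1$ for some prizes $y_0$ and $y_1$.

Since the range of $u$ is an interval, Axiom~10 gives each menu $M$ an
\emph{ideal act}: an act $a$, not necessarily in $M$, with
$u(a(s))=\sup_{f\in M}u(f(s))$ for all $s$.

\begin{lemma}\label{lem:exchange}
Let $M$ and $N$ be admissible, $f,g\in M$, and $f',g'\in N$. If
$r_M(f)=\lambda r_N(f')$ and $r_M(g)=\lambda r_N(g')$ for some $\lambda>0$,
then $f\succeq_M g$ iff $f'\succeq_N g'$.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be ideal acts for $M$ and $N$, and let $p=1/(1+\lambda)$, so
that $p\lambda=1-p$. Mix each menu with the ideal act of the other:
$$M'=pM+(1-p)b,\qquad N'=(1-p)N+pa.$$
The act $pa+(1-p)b$ is ideal for both $M'$ and $N'$, so each of them covers
all the acts of the other. If $M$ and $N$ are attained, then so are $M'$ and
$N'$. Thus, by Axiom 9 or $9'$, both $\succeq_{M'}$ and $\succeq_{N'}$ are
restrictions of $\succeq_L$, where $L=M'\cup N'$. Now
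$$r_L(pf+(1-p)b)=p\,r_M(f)=(1-p)\,r_N(f')=r_L((1-p)f'+pa).$$
The two mixed acts therefore have the same utility in every state, and by
Monotonicity they are indifferent in $L$. The same goes for $g$ and $g'$.
Using Independence in the first and last steps, we get
\begin{align*}
f\succeq_M g
&\ \mbox{ iff }\ pf+(1-p)b\succeq_L pg+(1-p)b\\
&\ \mbox{ iff }\ (1-p)f'+pa\succeq_L(1-p)g'+pa\\
&\ \mbox{ iff }\ f'\succeq_N g'. \qedhere
\end{align*}
\end{proof}

For $x\in[0,1]^S$, let $f_x$ be the act that, in state $s$, gives $y_0$ with
probability $x(s)$ and $y_1$ otherwise. A \emph{test menu} is a finite set
$N$ of such acts that includes $f_0$. It is attained, and $r_N(f_x)=x$ for
each $f_x\in N$. For $x,y\in\R_+^S$, define
$$x\succeq_R y\ \mbox{ iff }\ f_{\epsilon x}\succeq_N f_{\epsilon y},$$
where $\epsilon>0$ is small enough for these acts to be defined and $N$ is a
test menu containing them. By Lemma~\ref{lem:exchange}, the choice of
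$\epsilon$ and $N$ does not matter, and for every admissible $M$,
\begin{equation}\label{eq:reduce}
f\succeq_M g\ \mbox{ iff }\ r_M(f)\succeq_R r_M(g).
\end{equation}

Any finitely many vectors can be compared in one test menu, using a common
$\epsilon$, and the map $x\mapsto f_x$ preserves mixtures. So $\succeq_R$ is
complete and transitive, and has the following properties.
\begin{enumerate}
\item[(R1)] For $\lambda>0$, $x\succeq_R y$ iff
$\lambda x\succeq_R\lambda y$ (as $\epsilon$ is arbitrary).
\item[(R2)] If $x\le y$, then $x\succeq_R y$ (Axiom~4). If $0\le c<d$, then
$c\one\succ_R d\one$ (as $u$ ranks the constant acts).
\item[(R3)] If $x\succ_R y\succ_R z$, then the open segment from $x$ to $z$
contains a vector strictly better than $y$ and a vector strictly worse than
$y$ (Axiom~5).
\item[(R4)] If $x\sim_R y$ and $0<p<1$, then $px+(1-p)y\succeq_R y$
(Axiom~6).
\end{enumerate}

\subsection{The tolerated set}\label{sec:tolerated}

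Adding enough sure regret cancels any advantage exactly.

\begin{lemma}\label{lem:raise}
If $x\succeq_R y$, then $x+t\one\sim_R y$ for some $t\ge0$.
\end{lemma}
\begin{proof}
We may assume that $x\succ_R y$. Write $x_t=x+t\one$, and fix
$T>\max_s y(s)$. By (R2), $x_t$ gets weakly worse as $t$ grows, and
$y\succ_R x_T$. So $\tau=\sup\{t\ge0:x_t\succeq_R y\}$ lies in $[0,T]$. If
$x_\tau\succ_R y$, then (R3), applied to $x_\tau\succ_R y\succ_R x_T$, gives
$t>\tau$ with $x_t\succ_R y$. If $y\succ_R x_\tau$, then (R3), applied to
$x_0\succ_R y\succ_R x_\tau$, gives $t<\tau$ with $y\succ_R x_t$. Both
contradict the definition of $\tau$, so $x_\tau\sim_R y$.
\end{proof}

Define the tolerated set by
$$K=\{x\in\R_+^S:x\succeq_R\one\}.$$
Every $x$ satisfies $0\succeq_R x$, so by Lemma~\ref{lem:raise} there is a
number $c_x\ge0$ with $x\sim_R c_x\one$. By (R1) and (R2), for all
$\lambda>0$,
\begin{equation}\label{eq:ray}
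\lambda x\in K\ \mbox{ iff }\ \lambda c_x\le1.
\end{equation}

\begin{lemma}\label{lem:regular}
$K$ is regular.
\end{lemma}
\begin{proof}
By (R2), $K$ is downward-closed. If $x,y\in K$, then Lemma~\ref{lem:raise}
gives $x'\ge x$ and $y'\ge y$ with $x'\sim_R\one\sim_R y'$. By (R4),
$px'+(1-p)y'$ is in $K$, and hence so is the smaller vector $px+(1-p)y$.
Thus $K$ is convex. Finally, let $x$ be the limit of a sequence in $K$, and
let $0<\lambda<1$. Since $S$ is finite, $\lambda x$ lies below some term of
the sequence, so $\lambda x\in K$. As this holds for all such $\lambda$,
(\ref{eq:ray}) gives $c_x\le1$, and so $x\in K$.
\end{proof}

\subsection{Reading off the weights}\label{sec:weights}

Since $\one\in K$, the regular set $K^\circ$ consists of sub-probability
measures. In particular it is compact, and we can set
$W(x)=\max_{w\in K^\circ}w\cdot x$. By Lemma~\ref{lem:regular} and
Proposition~\ref{prop:anti},
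$$K=K^{\circ\circ}=\{x\in\R_+^S:W(x)\le1\}.$$
So (\ref{eq:ray}) says that $\lambda W(x)\le1$ iff $\lambda c_x\le1$, for
all $\lambda>0$. That is, $W(x)=c_x$. By (R2), it follows that
\begin{equation}\label{eq:rep}
x\succeq_R y\ \mbox{ iff }\ W(x)\le W(y).
\end{equation}
It also follows that $W(\one)=1$, so $K^\circ$ contains a probability
measure.

Let $\cP^+$ give each probability measure $\pr$ the weight
$\max\{\alpha\ge0:\alpha\,\pr\in K^\circ\}$. This is formula
(\ref{eq:weight}), with $1/\infty=0$. The weights lie in $[0,1]$, and one of
them is~1. Since $K^\circ$ is downward-closed, $C(\cP^+)=K^\circ$. Hence
$C(\cP^+)$ is regular and $W_{\cP^+}=W$. By (\ref{eq:reduce}) and
(\ref{eq:rep}), $(U,\cP^+)$ represents $\succeq_M$ for every admissible $M$,
as required for part (b).

\subsection{Uniqueness}\label{sec:unique}

Let $(U',\cQ^+)$ represent the family on finite menus. In a menu of two
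constant acts, each act's score is its constant regret, so expected
$U'$-utility represents $\succeq$ on lotteries. Thus $U'$ is a positive
affine transformation of $U$. Such a transformation multiplies all regrets
by one positive number, so we can take $U'=U$. The test menus then show that
$x\succeq_R\one$ iff $W_{\cQ^+}(x)\le W_{\cQ^+}(\one)=1$. By
(\ref{eq:score}), this means that $K=C(\cQ^+)^\circ$. Therefore
$$C(\cQ^+)\subseteq C(\cQ^+)^{\circ\circ}=K^\circ=C(\cP^+).$$
If $C(\cQ^+)$ is regular, the inclusion is an equality, by
Proposition~\ref{prop:anti}. This proves part (c).

\subsection{Checking that MWER satisfies the axioms}\label{sec:sound}

Now let $U$ and $\cP^+$ be given, and write $W=W_{\cP^+}$. By
(\ref{eq:score}), $W$ is nondecreasing, convex, and positively homogeneous.
Since the weights have supremum~1, we also have $W(\one)=1$ and
$|W(x)-W(y)|\le\max_s|x(s)-y(s)|$. Axioms 1 and 2 are immediate.

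For $\delta>0$, we have $W(x+\delta\one)>W(x)$. Indeed, $x+\delta\one$ lies
above $\delta\one$, which settles the case $W(x)=0$, and above
$(1+\epsilon)x$ for some $\epsilon>0$, which settles the case $W(x)>0$. So
in every menu the constant acts are ranked by $u$. This gives Axioms 3, 8,
and 10, and also Axiom~4, because $W$ is nondecreasing.

Each supremum $\sup_{f\in M}u(f(s))$ is the utility of some lottery, so an
act covered by $M$ exceeds none of these suprema. Adding covered acts
therefore changes no regret vector. This gives Axiom~$9'$, and with it
Axiom~9. In particular, adding a mixture of two acts of $M$ changes no
regret vector, and the regret vector of the mixture is the same mixture of
their regret vectors. So Axioms 5 and 6 follow from the continuity and
convexity of $W$, respectively. Finally,
$r_{pM+(1-p)h}(pf+(1-p)h)=p\,r_M(f)$, so Axiom~7 follows from homogeneity.
This proves part (a), and completes the proof of Theorem~\ref{thm:main}.
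\qed

\end{document}
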